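# Beyond Füredi's bound: sparse subdivisions and the Conlon–Lee conjecture for graphs of maximum degree r

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Call a bipartite graph $H$ with parts $X,Y$ **$r$-bounded** if every vertex of $Y$ has degree at most $r$, where $r\ge2$. Füredi [Fü] (see also [AKS]) proved that such a graph has $\mathrm{ex}(n,H)=O(n^{2-1/r})$. Conlon and Lee [CL] conjectured that if $H$ is also $K_{r,r}$-free, then
$$\mathrm{ex}(n,H)=O(n^{2-1/r-\delta})\quad\text{for some }\delta=\delta(H)>0.$$
Their main theorem is the case $r=2$. Writing $F'$ for the 1-subdivision of $F$, they showed that $\delta=6^{-t}$ works for $K_t'$.

### Previous results

To my knowledge, the best general results are the following.

- For $r=2$, Janzer [J] obtained $\delta=1/(4t-6)$ for $K_t'$, and Conlon, Janzer and Lee [CJL] obtained $\delta=1/(2s)$ for $K_{s,t}'$. Applied to $F'$, these savings tend to zero as the vertex cover number of $F$ grows, even if $F$ is cubic.
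- For $r\ge3$, the conjecture is known for special families. These include incidence graphs of $r$-partite $r$-uniform hypergraphs and of $K_{r+1}^{(r)}$ [CL]. Janzer and Sudakov [JS] proved it for $r$-regular graphs that are "reflective" and satisfy Sidorenko's conjecture, such as hypercubes and bipartite Kneser graphs. Baek, Conlon and Lee [BCL] added certain incidence graphs arising from reflection groups.
- Otherwise the best bound is $o(n^{2-1/r})$. It was proved in [CJL] for $C_4$-free $H$, and by Sudakov and Tomon [ST] for all $K_{r,r}$-free $H$.

### New results

First, the saving in the Conlon–Lee theorem depends only on the degeneracy of the subdivided graph, and does so polynomially.

**Theorem A.** If $F$ is $d$-degenerate and has chromatic number $\chi\ge2$, then
$$\mathrm{ex}(n,F')=O\big(n^{3/2-1/(128d\chi)}\big).$$

Suppose $F$ has degeneracy exactly $d\ge2$. Apply the standard deletion bound $\mathrm{ex}(n,J)=\Omega(n^{2-(v(J)-2)/(e(J)-1)})$ to the subdivision $J$ of a subgraph of minimum degree $d$. This gives $\mathrm{ex}(n,F')=\Omega(n^{3/2-1/d})$. So for bounded $\chi$, the saving in Theorem A is optimal up to a constant factor. Also, since $\chi\le d+1$, the subdivisions of a family of graphs admit a common $\delta>0$ if and only if the family has bounded degeneracy.

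Second, the conjecture holds for all graphs of maximum degree $r$. No symmetry is needed, and the saving does not depend on the graph.

**Theorem B.** For every $r\ge2$ there is $\delta_r>0$ with the following property. If $H$ is a $K_{r,r}$-free bipartite graph with degrees at most $r$ on one side and at most $r+1$ on the other, then
$$\mathrm{ex}(n,H)=O(n^{2-1/r-\delta_r}).$$

For example, every connected cubic bipartite graph other than $K_{3,3}$ has extremal number $O(n^{5/3-\delta_3})$. The theorem also covers the incidence graphs of all finite projective and affine planes.

Third, we extend the Conlon–Lee theorem to every $r$ with no bound on the degrees in $X$. This uses a notion of *collapsibility*, defined in Section 4, which is automatic when $r=2$.

**Theorem C.** Let $H$ be $r$-bounded and $K_{r,r}$-free. If $H$ is collapsible, then the conjecture holds for $H$ with $\delta=\frac12(3r^2)^{-|X|}$. In particular, the conjecture holds in both of the following cases.

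1. There is a partition $X=X_0\cup\dots\cup X_{r-2}$ such that each $y\in Y$ has at most two neighbours in $X_0$ and at most one in each other part.
2. $H$ is the incidence graph of an $(r+1)$-partite $r$-uniform hypergraph.

For $r=2$, case 1 is exactly the Conlon–Lee theorem. Finally, we improve the $o(n^{2-1/r})$ bound for every $C_4$-free graph.

**Theorem D.** If $H$ is $r$-bounded and $C_4$-free, then there is $c=c(H,r)>0$ such that
$$\mathrm{ex}(n,H)=O\big(n^{2-1/r}e^{-c\sqrt{\log n}}\big).$$

I do not prove the full conjecture: for instance, the incidence graph of $K_5^{(3)}$ is not covered. Nor do I improve the known exponents for $K_t'$ or for the particular graphs treated in [JS, BCL].

## 2. Preliminaries

Throughout, $H$ is $r$-bounded and $G$ is an $H$-free graph on a set $V$ of $n$ vertices, with $n$ large. Implied constants may depend on $H$ and $r$.

For $\mathbf x\in V^j$, with repetitions allowed, let $N(\mathbf x)$ be the common neighbourhood of its entries. When $j=0$ this is $V$. Put
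$$\deg(\mathbf x)=|N(\mathbf x)|,\qquad f(\mathbf x)=\deg(\mathbf x)/n^{1-j/r}.$$

Part (a) of the next lemma is the light/heavy argument used in [J, CJL, ST].

**Lemma 1.** Let $U\subseteq V$, and let $m(U)$ be the number of $r$-subsets of $U$ that have a common neighbour. Then:

(a) $\sum_{b\in V}|N(b)\cap U|^r=O(m(U)+n)$.

(b) $\sum_{\mathbf x\in U^r}\deg(\mathbf x)^k=O(|U|^r+n^k)$ for $1\le k\le r$.

(c) $\mathbb E_{\mathbf x\in V^j}f(\mathbf x)^r=O(1)$ for $0\le j\le r$.

*Proof.* (a) Let $h=\max(v(H),r)$. Call an $r$-set *light* if it has fewer than $h$ common neighbours. Every $h$-set contains a light $r$-set, since otherwise we could place $X$ inside it and embed $Y$ greedily. By averaging, every set $W$ with $|W|\ge h$ contains at least $\binom{|W|}r/\binom hr$ light sets.

Sum this over $W=N(b)\cap U$ for $b\in V$. A light set is counted fewer than $h$ times, and only if it has a common neighbour. The sets $W$ with $|W|<h$ contribute $O(n)$ to the sum in (a).

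(b) The sum equals $S_k=\sum_{\mathbf b\in V^k}|N(\mathbf b)\cap U|^r$, and $S_0=|U|^r$. Applying (a) to $N(\mathbf b)\cap U$ for each $\mathbf b\in V^{k-1}$ gives $S_k=O(S_{k-1}+n^k)$.

(c) By double counting and (b),
$$\sum_{\mathbf x\in V^j}\deg(\mathbf x)^r=\sum_{\mathbf b\in V^r}\deg(\mathbf b)^j\le n^r+\sum_{\mathbf b\in V^r}\deg(\mathbf b)^r=O(n^r).$$
Divide by $n^j\cdot n^{r-j}$. ∎

**Lemma 2.** Fix $\delta>0$. Deleting all edges at vertices of degree greater than $n^{1-1/r+2\delta}$ removes $O(n^{2-1/r-2\delta})$ edges. If $e(G)\ge n^{2-1/r-\delta}$, then the remaining graph has $\Omega(n^{1-2\delta})$ vertices of degree at least $n^{1-1/r-\delta}$.

*Proof.* Lemma 1(c) gives $\sum_v f(v)^2=O(n)$. So the vertices with $f(v)>n^{2\delta}$ contribute $O(n^{1-2\delta})$ to $\sum_vf(v)$. This is the first claim.

In the remaining graph, $\sum_v f(v)\ge\frac32n^{1-\delta}$. The vertices with $f(v)\ge n^{-\delta}$ contribute at least $\frac12n^{1-\delta}$ to this sum. By Cauchy–Schwarz there are $\Omega(n^{1-2\delta})$ of them. ∎

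A **$\delta$-host** is a sequence of $H$-free graphs, with $n\to\infty$, that have

- maximum degree at most $n^{1-1/r+2\delta}$, and
- a set $A$ of $\Omega(n^{1-2\delta})$ vertices of degree at least $n^{1-1/r-\delta}$.

By Lemma 2, if no $\delta$-host exists, then $\mathrm{ex}(n,H)=O(n^{2-1/r-\delta})$.

## 3. Proof of Theorem A

We combine the local density of the neighbourhood graph, observed in [CL], with a symmetric form of dependent random choice for degenerate graphs (compare [AKS, KS, L]).

Let $r=2$, $H=F'$, $t=8d$ and $\delta=1/(128d\chi)$. Suppose that $G$ is a $\delta$-host. Let $\Gamma$ be the graph on $A$ that joins two vertices when they have a common neighbour in $G$. Write $N_\Gamma$ for common neighbourhoods in $\Gamma$.

**Local density.** If $U\subseteq A$ and $|U|\ge n^{3/4}$, then convexity gives
$$\sum_b|N(b)\cap U|^2\ge n^{-2\delta}|U|^2=\omega(n).$$
By Lemma 1(a), $\Gamma[U]$ has at least $\rho|U|^2$ ordered adjacent pairs, where $\rho=\Omega(n^{-2\delta})$ does not depend on $U$. Two applications of Jensen's inequality then give at least $\rho^{t^2}|U|^{2t}$ homomorphisms $K_{t,t}\to\Gamma[U]$.

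**Counting complete multipartite graphs.** A *$k$-frame* is a sequence $(T_1,\dots,T_k)$ of tuples in $A^t$ such that entries of different tuples are always adjacent in $\Gamma$. Let $Z_k$ be the number of $k$-frames, with $Z_0=1$. Put $R_k=Z_k/Z_{k-1}$, so that $R_1=|A|^t$.

Let $U$ be the common $\Gamma$-neighbourhood of a uniformly random $(k-1)$-frame. Then $\mathbb E|U|^t=R_k$. If $R_k\ge2n^{3t/4}$, then
$$R_kR_{k+1}\ge\rho^{t^2}\,\mathbb E\big[|U|^{2t}\mathbf 1_{|U|\ge n^{3/4}}\big]\ge\rho^{t^2}(R_k-n^{3t/4})^2\ge\rho^{t^2}R_k^2/4.$$
Since $2\delta t\chi=1/8$ and $t\ge8$, induction gives, for all $k\le\chi$,
$$R_k^{1/t}=\Omega\big(n^{1-2\delta-2\delta t(k-1)}\big)=\Omega(n^{7/8+14\delta}).$$

**Choosing the parts.** Let $M=n^{3/4+5\delta}$. Take a uniformly random $\chi$-frame, and let $A_i$ be the common $\Gamma$-neighbourhood of all $T_j$ with $j\ne i$.

Fix $i$ and a set $S\subseteq A$ with $|S|\le d$. Consider the event that all entries of $T_i$ lie in $N_\Gamma(S)$ and that $|A_i\cap N_\Gamma(S)|<M$. Once the other tuples are chosen, at most $M^t$ choices of $T_i$ produce this event. Its probability is therefore at most
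$$Z_{\chi-1}M^t/Z_\chi=M^t/R_\chi=o(n^{-t/8})=o(n^{-d}).$$
So we can fix a frame for which none of these $O(n^d)$ events occurs. Every vertex of $\bigcup_{j\ne i}A_j$ is adjacent to all entries of $T_i$. Hence
$$|A_i\cap N_\Gamma(S)|\ge M\quad\text{whenever } S\subseteq\bigcup_{j\ne i}A_j\text{ and }0\le|S|\le d.\tag{1}$$

**Embedding.** Colour $F$ properly with $\chi$ colours, and order its vertices so that each has at most $d$ earlier neighbours. Embed $F$ into $\Gamma$ in this order, sending colour $i$ into $A_i$. We maintain three conditions in $G$:

- the chosen vertices are distinct and pairwise non-adjacent;
- any two of them have at most $L=n^{1/4+2\delta}$ common neighbours;
- no three of them have a common neighbour.

With $\Delta=n^{1/2+2\delta}$, these conditions exclude
$$O(\Delta+\Delta^2/L+L\Delta)=O(n^{3/4+4\delta})=o(M)$$
vertices at each step. By (1), the embedding can be completed.

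Now choose a common $G$-neighbour for each edge of $F$. The first and third conditions show that these vertices are distinct from each other and from the images of $V(F)$. So $G$ contains $F'$, a contradiction. ∎

## 4. Splitting a vertex, and the proof of Theorem C

### Systems

An **$r$-system** $\mathcal F$ is a finite hypergraph whose edges are distinct nonempty sets of size at most $r$, with a weight on each edge. An edge of size $r$ has weight $w(e)\in\{1,\dots,r-1\}$. Smaller edges have weight $1$. The **codegree** of two distinct vertices is the total weight of the edges containing both.

Let $\pi$ be a map defined on $V(\mathcal F)$. The **quotient** of $\mathcal F$ by $\pi$ has vertex set $\pi(V(\mathcal F))$, and its edges are the distinct sets $\pi(e)$. An image of size $r$ receives the *maximum* weight of its preimages. Taking quotients is compatible with composing maps.

A system is **collapsible** if it can be reduced to one vertex by repeatedly identifying two vertices whose current codegree is at most $r-1$.

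An $r$-bounded $K_{r,r}$-free graph $H$ defines an $r$-system $\mathcal F_H$ on $X$. Its edges are the distinct nonempty neighbourhoods of vertices of $Y$. The weight of an edge of size $r$ is the number of vertices of $Y$ with that neighbourhood. We call $H$ collapsible if $\mathcal F_H$ is.

### Models

We work along a sequence of $H$-free graphs with $n\to\infty$, and "whp" means with probability $1-o(1)$. For a map $\phi$ into $V$ and a subset $e$ of its domain, $\phi(e)$ denotes the $|e|$-tuple of images.

A random map $\phi:W\to V$ is **$\varepsilon$-spread** if, for every sequence of sets $\mathcal S\subseteq V^W$ of density $O(n^{-\varepsilon})$, whp $\phi\notin\mathcal S$. Restrictions of an $\varepsilon$-spread map are $\varepsilon$-spread.

An **$\varepsilon$-model** of $\mathcal F$ is an $\varepsilon$-spread random map $\phi:V(\mathcal F)\to V$ such that, for every edge $e$, whp
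$$f(\phi(e))\ge n^{-\varepsilon}\quad\text{and}\quad\deg(\phi(e))\ge w(e).\tag{2}$$
Both notions become weaker as $\varepsilon$ increases.

**Lemma 3.** Let $H$ be $K_{r,r}$-free, let $G$ have maximum degree at most $n^{1-1/(2r)}$, and let $\varepsilon=1/(2r)$. Then there is no random map $\phi:X\to V$ such that

- every edge of $\mathcal F_H$ satisfies (2) whp, and
- every restriction of $\phi$ to at most $r+1$ vertices is $\varepsilon$-spread.

*Proof.* Suppose that $\phi$ is such a map. Equal or adjacent pairs have density $O(n^{-\varepsilon})$ in $V^2$. By Lemma 1(a), the number of $(r+1)$-tuples with a common neighbour is at most
$$\sum_b\deg(b)^{r+1}\le n^{1-\varepsilon}\sum_b\deg(b)^r=O(n^{r+1-\varepsilon}).$$
So whp $\phi$ is injective, its image is independent, no $r+1$ vertices of its image have a common neighbour, and (2) holds for all edges. Fix such an outcome.

Distinct edges of size $r$ now have disjoint common neighbourhoods, and these avoid the image of $\phi$. By (2), we can embed all vertices of $Y$ of degree $r$. Every other vertex of $Y$ has at least $n^{1/r-\varepsilon}\to\infty$ candidates and can be embedded greedily. This contradicts $H$-freeness. ∎

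We need three simple facts. For a discrete random variable $Z$, let $p(Z)$ denote its probability mass function evaluated at $Z$.

**(F1)** If $\phi:W\to V$ is $\varepsilon$-spread, then whp $p(\phi)\le n^{-|W|+\varepsilon}$. Indeed, fewer than $n^{|W|-\varepsilon}$ values have larger mass.

**(F2)** If $Z$ lies whp in a fixed set of size $O(N)$, and $\varepsilon>0$, then whp $p(Z)\ge n^{-\varepsilon}/N$. Indeed, the values in that set with smaller mass have total mass $O(n^{-\varepsilon})$.

**(F3)** Let $s\le r-1$, let $g_1,\dots,g_s\subseteq W$ have size at most $r$, and let $\mathcal S\subseteq V^W$ have density $\alpha$. For uniformly random $\psi\in V^W$, Hölder's inequality and Lemma 1(c) give
$$\mathbb E\Big[\mathbf 1_{\mathcal S}(\psi)\prod_{i=1}^s f(\psi(g_i))\Big]=O(\alpha^{1-s/r})=O(\alpha^{1/r}).$$

### The splitting procedure

Let $u,v$ have codegree $s\le r-1$ in $\mathcal F$. Let $\mathcal F^*$ be the quotient on $W=V(\mathcal F)-v$ obtained by sending $v$ to $u$. List the edges containing both $u$ and $v$ as $e_1,\dots,e_s$, repeating each according to its weight. Let $D$ be the set of vertices other than $u,v$ that share an edge with $v$.

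Given a random map $\phi:W\to V$, we extend it to $v$ in two steps, using fresh randomness.

1. Choose $b_i\in N(\phi(e_i-v))$ uniformly and independently for $1\le i\le s$. If this set is empty, choose $b_i$ uniformly from $V$. Put $\mathbf b=(b_1,\dots,b_s)$ and $Z=(\phi|_D,\mathbf b)$.
2. Sample $\phi(v)$ from the conditional distribution of $\phi(u)$ given $Z$.

Thus $(Z,\phi(v))$ and $(Z,\phi(u))$ have the same distribution. Conditionally independent copies of this kind are familiar from entropy approaches to Sidorenko's conjecture [Sz]. The point here is that the extended map is still spread.

**Lemma 4.** Let $0<\varepsilon<1/r$. The procedure extends any $\varepsilon$-model of $\mathcal F^*$ to a $3r^2\varepsilon$-model of $\mathcal F$.

*Proof.* Put $\varepsilon'=3r^2\varepsilon$ and $\sigma=\sum_{i}(1-|e_i|/r)$. Each $e_i-v$ is an edge of $\mathcal F^*$, so whp
$$\prod_i\deg(\phi(e_i-v))\ge n^{\sigma+s/r-s\varepsilon}.$$
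Each $e_i-v$ is contained in $D\cup\{u\}$. Applying (F1) to $\phi|_W$ and to $\phi|_{D\cup\{u\}}$, we find that whp
$$p(\phi|_W,\mathbf b)\le n^{-|W|-\sigma-s/r+(s+1)\varepsilon},$$
$$p(Z,\phi(u))\le n^{-|D|-1-\sigma-s/r+(s+1)\varepsilon}.$$
By equality of distributions, the second bound also holds whp for $p(Z,\phi(v))$.

Whp $b_i\in N(\phi(e_i-u-v))$ for all $i$. By (F3), the number of values of $Z$ with this property is at most
$$\sum_{\psi\in V^D}\prod_i\deg(\psi(e_i-u-v))=O(n^{|D|+\sigma+2s/r}).$$
By (F2), whp $p(Z)\ge n^{-|D|-\sigma-2s/r-\varepsilon}$.

From now on, $\phi$ denotes the extended map. Put $\theta=(2r+1)\varepsilon$, which is at least $(2s+3)\varepsilon$. Combining the three estimates, whp
$$p(\phi,\mathbf b)=p(\phi|_W,\mathbf b)\,\frac{p(Z,\phi(v))}{p(Z)}\le n^{-|W|-1-\sigma+\theta}.\tag{3}$$
Whp every $b_i$ is adjacent to $\phi(u)$, so the same is true of $\phi(v)$. Let $\mathcal E$ be the event that (3) holds and that $b_i\in N(\phi(e_i))$ for all $i$. Then $\mathcal E$ holds whp.

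For a fixed $\psi\in V^{V(\mathcal F)}$, there are $n^\sigma\prod_if(\psi(e_i))$ tuples $\mathbf b$ with $b_i\in N(\psi(e_i))$ for all $i$. Summing (3) over these tuples gives
$$\mathbb P(\phi=\psi,\ \mathcal E)\le n^{\theta}\,n^{-|V(\mathcal F)|}\prod_if(\psi(e_i)).\tag{4}$$

If $\mathcal S$ has density $O(n^{-\varepsilon'})$, then (4) and (F3) give
$$\mathbb P(\phi\in\mathcal S,\ \mathcal E)=O(n^{\theta-3r\varepsilon})=o(1).$$
So $\phi$ is $\varepsilon'$-spread. It remains to check (2), with $\varepsilon'$ in place of $\varepsilon$, for each edge $e$.

- If $v\notin e$, then $e$ is an edge of $\mathcal F^*$ of weight at least $w(e)$.
- If $v\in e$ and $u\notin e$, then $e-v+u$ is an edge of $\mathcal F^*$ of the same size and of weight at least $w(e)$. Since $e-v\subseteq D$, the tuples $\phi(e)$ and $\phi(e-v+u)$ have the same distribution.
- If $e=e_i$, use (4) and apply (F3) to the other $s-1$ factors. This gives
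$$\mathbb P\big(f(\phi(e_i))<n^{-\varepsilon'},\ \mathcal E\big)=O(n^{\theta-\varepsilon'})=o(1).$$
Moreover, whp $b_1,\dots,b_s$ are drawn independently from sets of size at least $n^{1/r-\varepsilon}\to\infty$, so whp they are distinct. As $e$ occurs $w(e)$ times in the list, whp $\deg(\phi(e))\ge w(e)$. ∎

In a $\delta$-host with $\delta<1/2$, a uniformly random vertex of $A$ is a $3\delta$-model of any one-vertex system. Reversing a collapse one step at a time gives the following.

**Corollary 5.** In a $\delta$-host, every collapsible system on $k$ vertices has a $3\delta(3r^2)^{k-1}$-model, provided that this number is less than $1/r$.

### Proof of Theorem C

Let $\delta=\frac12(3r^2)^{-|X|}$. In a $\delta$-host, Corollary 5 gives a $1/(2r^2)$-model of $\mathcal F_H$. This contradicts Lemma 3, which proves the first assertion.

*Case 1.* By adding new vertices of degree one to $X$, we may assume that every $y$ has exactly two neighbours in $X_0$ and exactly one in each other part. The enlarged graph is still $K_{r,r}$-free.

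Collapse each $X_i$ with $i\ge1$ to a point. Only pairs of codegree zero are identified. From then on, any two vertices of $X_0$ lie in at most one common edge, so $X_0$ can also be collapsed. What remains is a single edge, which is collapsible.

*Case 2.* Collapse each of the $r+1$ classes, again using pairs of codegree zero. This leaves a subhypergraph of $K_{r+1}^{(r)}$ on $\{1,\dots,r+1\}$, with all weights equal to $1$.

Now identify $j$ with $1$ for $j=2,\dots,r+1$ in turn. For $j=2$, the codegree is at most $r-1$. For $j\ge3$, an edge containing $1$ and $j$ is either the whole current vertex set or the complement of one vertex $i>j$. So the codegree is at most $r+2-j\le r-1$. ∎

## 5. Proof of Theorem B

We split every vertex of $X$ off one of $r$ auxiliary vertices. We do this in such a way that any $r+1$ vertices depend on only boundedly many splitting steps.

Put
$$M=r^{2r^2},\qquad \delta=\delta_r=\frac1{2r}(3r^2)^{-r-M}.$$
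Let $H$ be $r$-bounded and $K_{r,r}$-free, with all degrees in $X$ at most $r+1$. Suppose that a $\delta$-host exists.

**The auxiliary vertices.** Let $Q$ be a set of $r$ new vertices. Let $\mathcal Q$ be the system whose edges are all nonempty subsets of $Q$, with $w(Q)=r-1$. We claim that $\mathcal Q$ has an $\varepsilon_0$-model, where $\varepsilon_0=\delta(3r^2)^r$.

The system with the single edge $Q$, of weight $r-1$, is collapsible. By Corollary 5 it has an $\varepsilon_1$-model $\phi$, where $\varepsilon_1=3\delta(3r^2)^{r-1}$. Let $g$ be a nonempty proper subset of $Q$. For $\mathbf x\in V^g$, the maximum degree bound gives
$$\mathbb E_{\mathbf z\in V^{Q\setminus g}}\deg(\mathbf x,\mathbf z)\le\deg(\mathbf x)\,n^{(-1/r+2\delta)(r-|g|)}\le f(\mathbf x)\,n^{2r\delta}.$$
So the tuples $(\mathbf x,\mathbf z)$ with $f(\mathbf x)<n^{-\varepsilon_0}$ and $\deg(\mathbf x,\mathbf z)\ge1$ have density at most $n^{2r\delta-\varepsilon_0}\le n^{-\varepsilon_1}$. Whp $\phi$ avoids these tuples, and whp $\deg(\phi(Q))\ge1$. Hence whp $f(\phi(g))\ge n^{-\varepsilon_0}$, which proves the claim.

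**Ordering.** Call two vertices of $X$ *linked* if they have a common neighbour in $H$. Each vertex is linked to at most $(r+1)(r-1)=r^2-1$ others. So $X$ can be partitioned into $r^2$ layers, none containing a linked pair. Order $X$ layer by layer.

Call $S\subseteq X$ *closed* if, for each $v\in S$, it contains all earlier vertices linked to $v$. Every vertex lies in a closed set of size at most
$$\sum_{i=0}^{r^2-1}(r^2-1)^i\le r^{2r^2-2}.$$
Unions of closed sets are closed. So any set of at most $r+1$ vertices lies in a closed set of size at most $M$.

**Colouring.** Go through $X$ in reverse order. Give each $v$ a colour $c(v)\in Q$ such that
$$\text{at most $r-1$ vertices $y\in N_H(v)$ have a neighbour later than $v$ of colour $c(v)$.}\tag{5}$$
This is possible. Summed over all $r$ candidate colours, the number of such $y$ is at most $(r+1)(r-1)<r^2$, so some colour gives fewer than $r$.

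For closed $S$, let $\mathcal F_S$ be the quotient of the disjoint union $\mathcal F_H\sqcup\mathcal Q$ that fixes $S\cup Q$ and sends each $x\in X\setminus S$ to $c(x)$. Then $\mathcal F_\varnothing=\mathcal Q$.

Suppose that $S$ is closed and that $v$ is its last vertex. Then $S-v$ is closed, and $\mathcal F_{S-v}$ is obtained from $\mathcal F_S$ by sending $v$ to $c(v)$. Among the vertices linked to $v$, those in $S$ are exactly the earlier ones. This has two consequences.

(i) The edges of $\mathcal F_S$ through $v$, and their weights, depend on $v$ but not on $S$. Apart from $v$, they contain only vertices of $Q$ and earlier vertices linked to $v$.

(ii) By (5), the codegree of $v$ and $c(v)$ in $\mathcal F_S$ is at most $r-1$.

**The random map.** Start with the $\varepsilon_0$-model $\phi$ of $\mathcal Q$. For each $v\in X$ in order, extend $\phi$ to $v$ by the splitting procedure for $\mathcal F_I$ with $u=c(v)$, where $I$ is the initial segment ending at $v$. The procedure is defined for every random map, so this produces a random map on $Q\cup X$.

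We claim that for every closed $S$ with $|S|\le M$, the restriction $\phi|_{Q\cup S}$ is an $\varepsilon_0(3r^2)^{|S|}$-model of $\mathcal F_S$. Note that $\varepsilon_0(3r^2)^M=1/(2r)$.

We use induction on $|S|$. The claim holds for $S=\varnothing$. Otherwise, let $v$ be the last vertex of $S$. By (i), the rule that generates $\phi(v)$ is the same for $\mathcal F_S$ as for $\mathcal F_I$. It uses only fresh randomness, together with the values and joint distribution of $\phi$ on $Q$ and on the earlier vertices linked to $v$. All these vertices lie in $Q\cup(S-v)$.

Therefore $\phi|_{Q\cup S}$ arises from $\phi|_{Q\cup(S-v)}$ by exactly the splitting procedure for $\mathcal F_S$. By (ii), Lemma 4 completes the induction.

It follows that $\phi$ is $1/(2r)$-spread on every set of at most $r+1$ vertices of $X$. Also, every edge of $\mathcal F_H$ lies in a closed set $S$ with $|S|\le M$, and it is an edge of $\mathcal F_S$ with the same weight. So it satisfies (2) whp with $\varepsilon=1/(2r)$. This contradicts Lemma 3. ∎

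## 6. Proof of Theorem D

The case $r=2$ follows from Theorem C, so let $r\ge3$. We first pass to a subgraph in which all large sets expand, in the spirit of the "spreadness" of [KLM]. We then add the edges of a linear hypergraph one at a time, as in [FH].

By adding vertices of degree one to $X$, we may assume that all degrees in $Y$ equal $r$. Their neighbourhoods $e_1,\dots,e_m$ pairwise share at most one vertex.

Let $K=e^{c\sqrt{\log n}}$, where $c>0$ is small. Suppose that for arbitrarily large $n$ there is an $H$-free graph $G$ with at least $n^{2-1/r}/K$ edges. Write $e(A,B)$ for the number of adjacent pairs in $A\times B$. By the first part of Lemma 2 with $\delta=1/(4r)$, we may delete edges so that $G$ has maximum degree at most $n^{1-1/(2r)}$, while still $e(V,V)\ge n^{2-1/r}/K$. Put
$$\gamma=\frac1{16r},\qquad\kappa=K^{-3r},\qquad\mu=\kappa^{2^m},\qquad\eta=\frac{\log(1+\gamma)}{\log(1/\mu)}.$$
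Then $\mu^{-\eta}=1+\gamma$ and $\eta=\Theta(1/\log K)$, with implied constants independent of $c$. In particular, $\eta\le\gamma$ for large $n$.

**Choosing a subgraph.** Among all $A,B\subseteq V$ with $|A|\ge n^{1/r}$ and $B\neq\varnothing$, choose a pair that maximises
$$\frac{e(A,B)}{|A|^{1-\eta}|B|^{1-1/r}}.$$
Put $q=e(A,B)/(|A||B|)$ and $\lambda=q|B|^{1/r}$. Comparing with the pair $(V,V)$ gives
$$\lambda\ge (n/|A|)^\eta/K\ge1/K.$$
By convexity and Lemma 1(a),
$$\lambda^r|A|^r\le\sum_b|N(b)\cap A|^r=O(|A|^r),$$
so $\lambda=O(1)$. Hence $\log(n/|A|)=O(\log^2K)=O(c^2\log n)$. Choose $c$ small enough that
$$|A|\ge n^{1-1/(4r|X|)}.$$
Then $|A|^r\ge n^2$, and both $\mu|A|$ and $|A|-1$ exceed $n^{1/r}$.

**Expansion.** Comparing with the pair $(A-x,B)$ shows that each $x\in A$ has at least
$$q|A||B|\big(1-(1-1/|A|)^{1-\eta}\big)\ge(1-\gamma)q|B|$$
neighbours in $B$.

Let $U\subseteq A$ with $|U|\ge\mu|A|$, and let $B_U=\{b\in B:|N(b)\cap U|<\gamma q|U|\}$. We claim that $|B_U|<|B|/(2r)$. Otherwise, maximality gives
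$$e(U,B\setminus B_U)\le q|U||B|\,\mu^{-\eta}\Big(1-\frac1{2r}\Big)^{1-1/r}\le(1+\gamma)(1-4\gamma)\,q|U||B|.$$
Adding $e(U,B_U)\le\gamma q|U||B|$ gives $e(U,B)<(1-2\gamma)q|U||B|$. This contradicts the minimum degree bound.

Now let $P=U_1\times\dots\times U_r\subseteq A^r$ have density $\alpha\ge\mu$ in $A^r$. Each $U_i$ has size at least $\mu|A|$, so at least half of $B$ lies outside every $B_{U_i}$. Therefore
$$\sum_{\mathbf x\in P}\deg(\mathbf x)\ge\tfrac12|B|(\gamma q)^r|P|=\Omega(K^{-r}\alpha|A|^r).$$
By Lemma 1(b), $\sum_{\mathbf x\in A^r}\deg(\mathbf x)^2=O(|A|^r)$. So by Cauchy–Schwarz, for large $n$,
$$|\{\mathbf x\in P:\deg(\mathbf x)\ge1\}|\ge\Omega(K^{-2r})\,\alpha^2|A|^r\ge4\kappa\alpha^2|A|^r.\tag{6}$$

**Adding the edges.** Let $\tau_k$ be the proportion of maps $X\to A$ under which each of $e_1,\dots,e_k$ has a common neighbour. We show by induction that $\tau_k\ge\kappa^{2^k-1}$ for $0\le k\le m$. Clearly $\tau_0=1$.

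Let $k<m$, and choose the images of $X\setminus e_{k+1}$ uniformly at random in $A$. Each earlier edge contains at most one vertex of $e_{k+1}$. So the extensions to $e_{k+1}$ that satisfy the first $k$ conditions form a product set, possibly empty. Its density $\alpha$ has mean $\tau_k$, and $\tau_k\ge2\mu$ by the induction hypothesis. By (6),
$$\tau_{k+1}\ge4\kappa\,\mathbb E[\alpha^2\mathbf 1_{\alpha\ge\mu}]\ge4\kappa(\tau_k-\mu)^2\ge\kappa\tau_k^2.$$
This completes the induction.

Thus at least $\mu|A|^{|X|}\ge n^{|X|-1/(4r)-o(1)}$ maps give every $e_i$ a common neighbour. A uniformly random such map is a $1/(2r)$-model of $\mathcal F_H$. This contradicts Lemma 3. ∎

## References

[AKS] N. Alon, M. Krivelevich and B. Sudakov, Turán numbers of bipartite graphs and related Ramsey-type questions, *Combin. Probab. Comput.* 12 (2003).

[BCL] J. Baek, D. Conlon and J. Lee, On the extremal number of incidence graphs, arXiv:2501.00521.

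[CJL] D. Conlon, O. Janzer and J. Lee, More on the extremal number of subdivisions, *Combinatorica* 41 (2021).

[CL] D. Conlon and J. Lee, On the extremal number of subdivisions, arXiv:1807.05008.

[FH] J. Fox and X. He, Independent sets in hypergraphs with a forbidden link, *Proc. London Math. Soc.* 123 (2021).

[Fü] Z. Füredi, On a Turán type problem of Erdős, *Combinatorica* 11 (1991).

[J] O. Janzer, Improved bounds for the extremal number of subdivisions, *Electron. J. Combin.* 26(3) (2019).

[JS] O. Janzer and B. Sudakov, On the Turán number of the hypercube, arXiv:2211.02015.

[KLM] Z. Kelley, S. Lovett and R. Meka, Explicit separations between randomized and deterministic number-on-forehead communication, STOC 2024.

[KS] A. Kostochka and B. Sudakov, On Ramsey numbers of sparse graphs, *Combin. Probab. Comput.* 12 (2003).

[L] C. Lee, Ramsey numbers of degenerate graphs, *Ann. of Math.* 185 (2017).

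[ST] B. Sudakov and I. Tomon, Turán number of bipartite graphs with no $K_{t,t}$, *Proc. Amer. Math. Soc.* 148 (2020).

[Sz] B. Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.
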